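\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\ee}{{\mathrm e}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{The height of an individual cyclotomic polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a power of $\log n$, the height of every cyclotomic
polynomial $\Phi_n(x)$ of fixed order. We also show how far the height can drop
when $n$ is multiplied by a prime, and prove that $\Phi_n(x)$ can be flat only
if the prime factors of $n$ grow doubly exponentially from every point on.
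\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The subject of this paper is the {\it height} $A(n)=\max_j |c_j|$ of the
cyclotomic polynomial
\begin{equation}
\label{eqn:product}
\Phi_n(x)=\sum_{j=0}^{\phi(n)} c_jx^j=\prod_{a|n}(1-x^a)^{\mu(n/a)}
\qquad (n>1).
\end{equation}
It depends only on the odd primes dividing $n$, so throughout
$n=p_1\cdots p_d$ with $3\le p_1<\cdots<p_d$. One calls $d$ the {\it order} of
$\Phi_n(x)$, and calls $\Phi_n(x)$ {\it flat} if $A(n)=1$.

Musiker and Reiner \cite{MR} identified each nonzero $|c_j|$ with the order of a
simplicial homology group, and left open whether this bears on the classical
questions about the size of the $c_j$. The extreme and the typical sizes of
$A(n)$ have been studied at length \cite{BPV,Maier1,Maier2,Vaughan}; see
\cite{Sanna} for a survey. For an individual $n$, the standard estimates are
\begin{equation}
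\label{eqn:classical}
\frac1n\max_{|z|=1}|\Phi_n(z)|\;\le\; A(n)\;\le\;
M(n):=\prod_{j=1}^{d-2}p_j^{2^{d-j-1}-1},
\end{equation}
the upper bound being due to Bateman, Pomerance and Vaughan \cite{BPV}. The two
sides can differ by a power of $n$. We give here an estimate that is correct up
to logarithms for every $n$ of a fixed order, and then turn to two of the
classical questions.

Write $\ee(t)=e^{2\pi it}$, and let $\|t\|$ be the distance from $t$ to $\ZZ$.
The letters $c,C$ denote positive constants that may change from line to line,
and that are absolute unless stated otherwise. For real $t$ with
$nt\notin\ZZ$, put
$$
B(t):=\{u\in\ZZ/n\ZZ:\ \|au/n\|\le\|at\|\text{ for all }a|n\},
\qquad
\Lambda(t):=\frac{|B(t)|}{n}\,|\Phi_n(\ee(t))|.
$$
Thus $\Lambda(t)$ weights a value of $\Phi_n$ by a count of simultaneous
Diophantine approximations. Let
$T_n:=\{\frac1{2n},\frac3{2n},\ldots,\frac{2n-1}{2n}\}$.

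\begin{theorem}
\label{thm:height}
For every $n$ of order $d$, one has
$$
C^{-2^d}\max_{t\in T_n}\Lambda(t)\;\le\;A(n)\;\le\;
(C\log n)^{2^d}\max_{t\in T_n}\Lambda(t),
$$
and
$$
A(n)\;\le\;\int_0^1|\Phi_n(\ee(t))|\,dt\;\le\;(C\log n)^{2^d}A(n).
$$
\end{theorem}

\noindent
In other words, for fixed $d$ the {\it largest} coefficient of $\Phi_n(x)$ is as
large, up to logarithms, as the {\it mean} of $|\Phi_n|$ on the unit circle. One
consequence is that $A(n)$ can be computed to this accuracy in time polynomial
in $\log n$ (Corollary~\ref{cor:algorithm} below).

The first classical question, raised by Kaplan \cite{Kaplan2} and Elder
\cite{Elder}, is how $A(pn)$ compares with $A(n)$ for a prime $p$. Computation
shows that $A(3n)<A(n)$ can occur, although it is conjectured that $A(n)>1$
always implies $A(pn)>1$. Our second main result shows that the answer depends
on the size of the prime relative to the order.

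\begin{theorem}
\label{thm:monotone}
\ \begin{enumerate}
\item[(i)] If $n$ has order $d$, then every prime $p>2^d$ satisfies
$$A(pn)\ge 8^{-4^d}A(n).$$
\item[(ii)] For every odd prime $\ell$ there exist $c=c(\ell)>0$ and integers
$n$ of order $\ell$, with $A(n)$ arbitrarily large, such that
$$A(\ell n)\le A(n)^{1-c}.$$
For $\ell=3$ these $n$ satisfy $A(n)\ge n^c$ and $A(3n)\le C(\log n)^4$.
\end{enumerate}
\end{theorem}

The second classical question is whether flat cyclotomic polynomials of
arbitrarily large order exist. None of order five or more is known
\cite{Bachman}. We do not settle this question, but we restrict the possible
examples in two ways. The first is a lower bound that is uniform in the order,
and that makes no assumption on the prime factors outside one interval.

\begin{theorem}
\label{thm:cluster}
Let $P\ge3$ and $R\ge1$. If $n$ has $K$ prime factors in $[P,P^R]$, then
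$$
\frac{\log A(n)}{\log P}\;\ge\;\frac cR\left(\frac43\right)^K-CR.
$$
In particular, if $\Phi_n(x)$ is flat, or merely if $A(n)\le p_1$, then
$$
\log p_j\ge c\left(\frac2{\sqrt3}\right)^{j-i}\log p_i
\qquad\text{for all }i<j.
$$
\end{theorem}

\noindent
The closest earlier result is that of Konyagin, Maier and Wirsing \cite{KMW},
who proved that $A(n)$ is large for all large $n$ with $d\ge\gamma\log\log n$,
where $\gamma>2/\log2$ is fixed. That result needs the primes to be small in
terms of $d$, whereas Theorem~\ref{thm:cluster} involves only the ratios of
their logarithms. Neither contains the other.

Doubly exponential growth does occur in the known flat families. Put
$m_j:=p_1\cdots p_j$, and call $n$ a {\it tower} if
$p_{j+1}\equiv\pm1\pmod{m_j}$ for $1\le j<d$. Towers of order three are flat
\cite{Kaplan1}. Elder \cite{Elder} showed that towers of order four with
$p_2\equiv-1\pmod{p_1}$ are flat, and that towers of order five never are. Using
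Theorem~\ref{thm:height}, we show that from order five on their heights are
unbounded.

\begin{theorem}
\label{thm:tower}
A tower $n$ of order five has $A(n)\ge cp_1$. A tower of order $d\ge6$ has
$A(n)\ge(cp_1)^{2^{d-6}}$.
\end{theorem}

\begin{example}
We illustrate Theorem~\ref{thm:height} for a prime $n=p$, where $A(p)=1$. If
$t=\frac{2j+1}{2p}\le\frac12$, then $B(t)=\{-j,\ldots,j\}$ and
$|\Phi_p(\ee(t))|=1/\sin\pi t$. Hence
$$
\Lambda(t)=\frac{2t}{\sin\pi t}\in\left[\frac2\pi,1\right].
$$
The mean of $|\Phi_p|$ on the circle has order $\log p$, so the logarithms cannot
be removed from the second assertion of the theorem.
\end{example}

Here is the plan of the paper. Section~\ref{sec:bohr} bounds $A(n)$ from below
by means of a test function, and Section~\ref{sec:height} proves
Theorem~\ref{thm:height}. Sections~\ref{sec:large} and \ref{sec:small} prove the
two parts of Theorem~\ref{thm:monotone}. Section~\ref{sec:mellin} proves
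Theorem~\ref{thm:cluster}, and Section~\ref{sec:towers} proves
Theorem~\ref{thm:tower}. Section~\ref{sec:concordance} compares these results
with known ones and lists what remains open.

\section{Bohr sets and a test function}
\label{sec:bohr}

In this section and the next, $N:=2^d$ and $\epsilon_a:=\mu(n/a)$. For a family
$\delta=(\delta_a)_{a|n}$ of positive numbers, let $\beta(\delta)$ be the density
in $\ZZ/n\ZZ$ of the {\it Bohr set}
$$
\{u:\ \|au/n\|\le\delta_a\text{ for all }a|n\}.
$$
Thus $|B(t)|/n=\beta(\delta(t))$, where $\delta_a(t):=\|at\|$. We begin with a
standard covering estimate.

\begin{proposition}
\label{prop:doubling}
If $\delta_a\le\delta'_a$ for all $a$, then
$\beta(\delta')\le\beta(\delta)\prod_{a|n}(3\delta'_a/\delta_a)$.
\end{proposition}
\begin{proof}
Cover each $[-\delta_a',\delta_a']$ by at most $3\delta_a'/\delta_a$ intervals of
length $\delta_a$. This splits the larger Bohr set into at most
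$\prod(3\delta'_a/\delta_a)$ cells. The differences of elements of one cell lie
in the smaller Bohr set.
\end{proof}

For a function $g$ on a circle or a torus, let $\|g\|_W$ be the sum of the
absolute values of its Fourier coefficients. This {\it Wiener norm} is
submultiplicative, and is not increased by monomial substitutions. Since
$4\|\theta\|\le|1-\ee(\theta)|\le2\pi\|\theta\|$, equation \eqref{eqn:product}
gives
\begin{equation}
\label{eqn:size}
C^{-N}\prod_{a|n}\|at\|^{\epsilon_a}\le|\Phi_n(\ee(t))|\le
C^N\prod_{a|n}\|at\|^{\epsilon_a}\qquad(nt\notin\ZZ).
\end{equation}

\begin{proposition}
\label{prop:test}
For every real $t$ with $nt\notin\ZZ$, one has $\Lambda(t)\le C^NA(n)$.
\end{proposition}
\begin{proof}
The idea is to invert each factor of \eqref{eqn:product} near the point $at$.
Write $\delta=\delta(t)$, and define
$$
\chi_a(\theta):=\max\left(0,\,1-\frac{2\|\theta-at\|}{\delta_a}\right),
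\qquad
\psi_a(\theta):=\chi_a(\theta)\,(1-\ee(\theta))^{-\epsilon_a}.
$$
The function $\psi_a$ is supported on an arc of length $\delta_a$, on which
$\delta_a/2\le\|\theta\|\le3\delta_a/2$. It is therefore Lipschitz, with
$|\psi_a|\le C\delta_a^{-\epsilon_a}$ and
$|\psi_a'|\le C\delta_a^{-\epsilon_a-1}$. Estimate its Fourier coefficients
trivially for $|j|\le1/\delta_a$, and by Cauchy--Schwarz and Parseval for
$|j|>1/\delta_a$. This gives
$$
\|\psi_a\|_W\le\frac3{\delta_a}\|\psi_a\|_{L^1}
+C\delta_a^{1/2}\|\psi_a'\|_{L^2}\le C\delta_a^{-\epsilon_a}.
$$
By \eqref{eqn:size}, the function $g(\theta):=\prod_a\psi_a(a\theta)$ then has
$\|g\|_W\le C^N/|\Phi_n(\ee(t))|$.

Now average the identity
$$
\Phi_n(\ee(\theta))\,g(\theta)=\prod_{a|n}\chi_a(a\theta)
$$
over the points $\theta=t+u/n$ with $u\in\ZZ/n\ZZ$. Since $\phi(n)<n$, the
average of $\Phi_n(\ee(\theta))\ee(j\theta)$ involves at most one coefficient of
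$\Phi_n$. Hence the left side has average at most $A(n)\|g\|_W$ in absolute
value. The right side is nonnegative, and is at least $2^{-N}$ whenever
$\|au/n\|\le\delta_a/4$ for all $a$. By Proposition~\ref{prop:doubling}, its
average is at least $2^{-N}\beta(\delta/4)\ge24^{-N}\beta(\delta)$.
\end{proof}

The following form is the one used in Section~\ref{sec:towers}.

\begin{corollary}
\label{cor:test}
Let $nt\notin\ZZ$. Suppose that $\|at\|\ge\delta_a$ whenever $\epsilon_a=1$, and
that $\|at\|\le\delta_a$ whenever $\epsilon_a=-1$. Then
$$A(n)\ge C^{-N}\beta(\delta)\prod_{a|n}\delta_a^{\epsilon_a}.$$
\end{corollary}
\begin{proof}
Proposition~\ref{prop:doubling} gives
$$
\beta(\delta(t))\ge\beta(\min(\delta,\delta(t)))\ge
3^{-N}\beta(\delta)\prod_{\epsilon_a=-1}\frac{\|at\|}{\delta_a}.
$$
Multiply this by the lower bound in \eqref{eqn:size}, and apply
Proposition~\ref{prop:test}.
\end{proof}

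\section{Proof of Theorem~\ref{thm:height}}
\label{sec:height}

Since $\phi(n)<n$, discrete Fourier inversion gives
$c_j=\frac1n\sum_{t\in T_n}\Phi_n(\ee(t))\ee(-jt)$ for $0\le j<n$. Consequently
\begin{equation}
\label{eqn:discrete}
A(n)\le S(n):=\frac1n\sum_{t\in T_n}|\Phi_n(\ee(t))|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
The lower bound for $A(n)$ in terms of $\Lambda$ is Proposition~\ref{prop:test}.

For $t\in T_n$ one has $\frac1{2n}\le\|at\|\le\frac12$ and $\|nt\|=\frac12$. Sort
the points of $T_n$ into classes according to the integers
$\lfloor-\log_2\|at\|\rfloor$ for $a|n$. There are at most $(\log_22n)^{N-1}$
classes. If $t$ and $t'=t+u/n$ lie in the same class, then
$\|au/n\|\le3\|at\|$ for all $a$. Hence the class of $t$ has at most
$9^N|B(t)|$ elements, by Proposition~\ref{prop:doubling}. By \eqref{eqn:size}, it
contributes at most $C^N\Lambda(t)$ to $S(n)$. Therefore
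\begin{equation}
\label{eqn:S}
S(n)\le C^N(\log n)^{N-1}\max_{t\in T_n}\Lambda(t)\le C^N(\log n)^{N-1}A(n),
\end{equation}
which with \eqref{eqn:discrete} completes the first assertion.

In the second assertion the left inequality is trivial. For the right one, write
$$
\Phi_n(\ee(\theta))=\frac1n\sum_{t\in T_n}\Phi_n(\ee(t))
\sum_{j=0}^{n-1}\ee(j(\theta-t)).
$$
The inner sum has $L^1$-norm at most $C\log n$. So $\Phi_n$ has $L^1$-norm at
most $CS(n)\log n$, and \eqref{eqn:S} finishes the proof.
\end{proof}

\begin{corollary}
\label{cor:algorithm}
For fixed $d$, given $p_1,\ldots,p_d$, one can compute $A(n)$ to within a factor
$(C\log n)^{2^d}$ in time polynomial in $\log n$.
\end{corollary}
\begin{proof}
By \eqref{eqn:discrete} and \eqref{eqn:S} it suffices to find $S(n)$ to within a
factor $C^N$. By \eqref{eqn:size} it then suffices to find the size of each class
to the same accuracy. Put $t=\frac{2j+1}{2n}$, introduce an integer variable
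$k_a$ for a nearest integer to $at$, and fix the signs of the $at-k_a$. The class
is then described by the lattice points $(j,(k_a))$ of a rational polytope of
dimension at most $N+1$. Barvinok's algorithm \cite{Barvinok} counts the lattice
points of a rational polytope of fixed dimension in polynomial time.
\end{proof}

\section{Adjoining a large prime}
\label{sec:large}

To recover $\Phi_n(x)$ from $\Phi_{pn}(x)$ we will divide by a positive
trigonometric polynomial. We need a quantitative case of Wiener's lemma, obtained
by the usual geometric series.

\begin{proposition}
\label{prop:wiener}
Let $p>2L$ be prime, and let $a_1,\ldots,a_L$ be integers prime to $p$. On the
torus $|z_1|=\cdots=|z_L|=1$, the function
$$
w(z):=\frac1p\sum_{\omega^p=1}\prod_{i=1}^L|1-\omega^{a_i}z_i|^2
$$
is positive, and $\|1/w\|_W\le4^{-L}2^{11L^2}$.
\end{proposition}
\begin{proof}
Fix $z$. For each $i$, the points $\omega^{a_i}z_i$ are the vertices of a regular
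$p$-gon. Discard an $\omega$ giving a vertex $\xi$ nearest to $1$. The product of
the distances from $1$ to the other vertices is
$|1+\xi+\cdots+\xi^{p-1}|\ge2p/\pi>1$.

Let $\Omega$ be the set of $\omega$ discarded for no $i$, so that
$|\Omega|>p/2>L$. All distances are at most $2$, so
$\prod_{\omega\in\Omega}|1-\omega^{a_i}z_i|\ge2^{-L}$ for each $i$. The
inequality of arithmetic and geometric means gives
$$
4^L\ge w\ge\frac{|\Omega|}p\,4^{-L^2/|\Omega|}\ge\frac12\,4^{-L}.
$$
Hence $\rho:=1-4^{-L}w$ takes values in $[0,1-\eta]$, where
$\eta:=2^{-4L-1}$. The trigonometric polynomial $\rho^j$ has at most $(2j+1)^L$
terms, so $\|\rho^j\|_W\le(j+1)^L(1-\eta)^j$ by Cauchy--Schwarz. Since
$4^L/w=\sum_j\rho^j$, one concludes that
$$
4^L\|1/w\|_W\le L!\sum_{j\ge0}\binom{j+L}L(1-\eta)^j=L!\,\eta^{-L-1}
\le2^{11L^2}. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}(i)]
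If $p|n$ then $A(pn)=A(n)$, so assume $p\nmid n$. Put $L=2^{d-1}$, and write
\eqref{eqn:product} as $\Phi_n=U/V$, where $U$ and
$V=\prod_{i=1}^L(1-x^{a_i})$ are each a product of $L$ binomials. Since
$\Phi_{pn}(x)=\Phi_n(x^p)/\Phi_n(x)$, one has
$$
\Phi_{pn}(x)\,U(x)V(x^{-1})=\Phi_n(x^p)\,V(x)V(x^{-1}).
$$
The coefficients on the left are at most $4^LA(pn)$ in absolute value. Keep only
the terms with exponent divisible by $p$. On the unit circle, the right side then
becomes $\Phi_n(x^p)\,w(x^{a_1},\ldots,x^{a_L})$. Dividing by $w$ and using
Proposition~\ref{prop:wiener} gives
$A(n)\le2^{11L^2}A(pn)\le8^{4^d}A(pn)$.
\end{proof}

\section{Adjoining a small prime}
\label{sec:small}

In this section $\ell$ is a fixed odd prime, $d=\ell$, and all constants may
depend on $\ell$. We will choose $n$ so that $\Phi_n$ has peaks of the largest
possible size, all of which are damped in $\Phi_{\ell n}$. The Chinese remainder
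coordinates used below, and congruences of the shape \eqref{eqn:congruences},
were used by Bzd\c{e}ga \cite{Bzdega2,Bzdega3} to produce large values. What is
added here is the damping.

Let
$$
(h_1,\ldots,h_d):=(0,1,\ldots,\ell-2,-1),\qquad x_i:=\ell h_i,\qquad
Q:=\prod_{i<j}|x_j-x_i|.
$$
Choose a large prime $p_1$, and then primes $p_2<\cdots<p_d$ above it, with
\begin{equation}
\label{eqn:congruences}
\begin{gathered}
p_j\equiv x_j-x_i\pmod{p_i}\quad(i<j),\\
p_i\equiv1\pmod{\ell Q}\quad(i<d),\qquad p_d\equiv-1\pmod\ell.
\end{gathered}
\end{equation}
Linnik's theorem \cite{Linnik} says that every reduced class modulo $q\ge2$
contains a prime at most $q^C$. So we may arrange that $n=p_1\cdots p_d\le p_1^C$.

Let $\sigma=\sigma_0+\frac12$ with $\sigma_0\in\ZZ$. Write
$\sigma_0\equiv s_i\pmod{p_i}$, where the half-integers $v_i:=s_i+\frac12$ satisfy
$-p_i/2<v_i\le p_i/2$. For $S\subseteq\{1,\ldots,d\}$ put
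$p_S:=\prod_{i\in S}p_i$, and for $S\ne\varnothing$ let
$$
[S]:=\sum_{i\in S}\frac{v_i}{\prod_{j\in S\setminus\{i\}}(x_i-x_j)}
$$
be the {\it divided difference} of the $v_i$ at the nodes $x_i$. For $|S|\ge2$ it
is unchanged on replacing $v_i$ by $s_i$, and it lies in $\frac1Q\ZZ$.

\begin{proposition}
\label{prop:newton}
Let $S=\{i_1>\cdots>i_r\}$ and $S_j=\{i_1,\ldots,i_j\}$. Then
\begin{equation}
\label{eqn:newton}
\frac\sigma{p_S}=\tau_S+\sum_{j=1}^r\frac{(-1)^{j-1}[S_j]}{p_{i_j}\cdots p_{i_r}},
\end{equation}
where $\tau_S\in\frac1Q\ZZ$ and
\begin{equation}
\label{eqn:tau}
\tau_S\equiv\pm(\sigma_0-s_{i_1})+\sum_{j=2}^r(-1)^j[S_j]\pmod{\ell\ZZ}.
\end{equation}
The sign $\pm$ is negative exactly when $i_1=d$.
\end{proposition}
\begin{proof}
Put $\tau_0=\sigma$ and $\tau_j=(\tau_{j-1}+(-1)^j[S_j])/p_{i_j}$. Then
\eqref{eqn:newton} holds with $\tau_S=\tau_r$. We claim that for $j\ge1$ one has
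$\tau_j\in\frac1Q\ZZ$, and $\tau_j\equiv(-1)^j[S_j\cup\{i\}]\pmod{p_i}$ for every
$i<i_j$.

The congruence for $j-1$, taken with $i=i_j$, shows that
$\tau_j\in\frac1Q\ZZ$; for $j=1$, note that $\tau_1=(\sigma_0-s_{i_1})/p_{i_1}$ is
an integer. For $i<i_j$ the same congruence and \eqref{eqn:congruences} give
$$
\tau_j\equiv(-1)^{j-1}\frac{[S_{j-1}\cup\{i\}]-[S_j]}{x_{i_j}-x_i}
=(-1)^j[S_j\cup\{i\}]\pmod{p_i}.
$$
This proves the claim by induction. Lastly,
$\tau_1\equiv\pm(\sigma_0-s_{i_1})\pmod\ell$, while for $j\ge2$ one has
$p_{i_j}\equiv1\pmod{\ell Q}$, so that
$\tau_j\equiv\tau_{j-1}+(-1)^j[S_j]\pmod{\ell\ZZ}$.
\end{proof}

\begin{proposition}
\label{prop:peak}
One has $A(n)\ge cM(n)$.
\end{proposition}
\begin{proof}
Choose $\sigma_0$ with $s_i=(x_i+x_i^2+\cdots+x_i^{d-1})/\ell$ for all $i$. The
divided difference of $x^k$ at $j$ nodes is the complete homogeneous polynomial
of degree $k-j+1$ in those nodes. As the nodes are divisible by $\ell$, it follows
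that $[S_j]\in\frac1\ell+\ZZ$ for $j\ge2$. By Proposition~\ref{prop:newton},
$\sigma/p_S$ lies within $C/p_{\min S}$ of $\ZZ$ when $|S|$ is odd, and within
$C/p_1$ of $\frac1\ell+\ZZ$ when $|S|\ge2$ is even. Also $\|\sigma\|=\frac12$.
Therefore
$$
|\Phi_n(\ee(\sigma/n))|=\prod_S|\sin(\pi\sigma/p_S)|^{(-1)^{|S|}}
\ge c\prod_{|S|\text{ odd}}p_{\min S}=c\,nM(n).
$$
Now apply \eqref{eqn:classical}.
\end{proof}

For the upper bound, put
$$
G_S:=|\Phi_\ell(\ee(\sigma/\ell p_S))|,
\quad\text{so that}\quad
|\Phi_{\ell n}(\ee(\sigma/\ell n))|=\prod_SG_S^{(-1)^{|S|}}.
$$
Up to constant factors, $G_S$ equals $\dist(\sigma/p_S,\ZZ\setminus\ell\ZZ)$. In
particular $G_i\ge c|v_i|/p_i$, and $G_i\ge c$ when
$\sigma_0\equiv s_i\pmod\ell$.

Following \cite{Bzdega1}, group the sets $S$ with $|S|\ge2$ according to their two
largest elements $j+1<i$. Such a group contributes a value of $|\Phi_{\ell m_j}|$
on the unit circle, and for each $j$ there are $d-j-1$ groups.
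\begin{enumerate}
\item[$\bullet$] For $j=0$ the contribution is $G_{1i}$.
\item[$\bullet$] For $j=1$ it is $G_{2i}/G_{12i}\le Cp_1E_i$, where
$E_i:=\min(1,1/(p_1G_{12i}))$.
\item[$\bullet$] For $j\ge2$ it is at most $Cm_jM(m_j)$, by
\eqref{eqn:classical}.
\end{enumerate}
Comparing exponents shows that $\prod_{j=1}^{d-2}(m_jM(m_j))^{d-j-1}=M(n)$.
Consequently
\begin{equation}
\label{eqn:majorant}
|\Phi_{\ell n}(\ee(\sigma/\ell n))|\le\frac{CnM(n)\,Y}{|v_1\cdots v_d|},
\qquad
Y:=\prod_{i=1}^d\frac{|v_i|}{p_iG_i}\prod_{i=2}^dG_{1i}\prod_{i=3}^dE_i,
\end{equation}
and every factor of $Y$ is bounded.

\begin{proposition}
\label{prop:damping}
Let $V:=\max_i|v_i|=|v_j|$ and $k:=\max(j,3)$. Then
$$Y\le C/p_1+C\min(1,V/p_1)\,E_k.$$
\end{proposition}
\begin{proof}
Since $Y\le CE_k$, we may assume that $V/p_1$ is less than a small constant. Then
$|\sigma/p_S-\tau_S|\le CV/p_1<1/(2Q)$ for all $S\ne\varnothing$. If some
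$\tau_{12i}$ is not an integer, then $G_{12i}\ge c$ and $Y\le CE_i\le C/p_1$. If
$\sigma_0\equiv s_i\pmod\ell$ for some $i$, then the $i^{th}$ factor of $Y$ is at
most $CV/p_1$. In both cases we are done, so assume that neither occurs.

By \eqref{eqn:tau}, one has $[2,i]-[1,2,i]\in\ZZ$ for every $i\ge3$. Call a
rational number {\it integral} if its denominator is prime to $\ell$. The number
$\ell\,[2,i]=(s_i-s_2)/(h_i-1)$ is integral, and hence so is
\begin{equation}
\label{eqn:second-difference}
[1,i]-[1,2]=\ell(h_i-1)\,[1,2,i].
\end{equation}
Multiplying by $\ell$ gives $s_i\equiv s_1+(s_2-s_1)h_i\pmod\ell$. The $h_i$
represent every residue modulo $\ell$, while the $s_i$ miss the residue of
$\sigma_0$. Therefore all the $s_i$ are congruent modulo $\ell$.

It follows that $[1,2]=(s_2-s_1)/\ell$ and $[1,d]=(s_1-s_d)/\ell$ are integers.
It also follows that $[2,d]$, and hence $[1,2,d]$, is integral. Then
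\eqref{eqn:second-difference} gives $[1,d]\equiv[1,2]\pmod\ell$. Put
$b:=\sigma_0-s_1$, which is not divisible by $\ell$. By \eqref{eqn:tau}, the
numbers $\tau_{12}$ and $\tau_{1d}$ are integers with
$$
\tau_{12}\equiv b+[1,2],\qquad\tau_{1d}\equiv-b+[1,2]\pmod\ell.
$$
As $\ell$ is odd, one of them is not divisible by $\ell$. The corresponding
factor $G_{12}$ or $G_{1d}$ is at most $CV/p_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}(ii)]
Fix $j$, and let $k=\max(j,3)$ and $S=\{1,2,k\}$. One has
$$E_k\le C\min\left(1,\frac1{p_1\|Q\sigma/p_S\|}\right).$$
By \eqref{eqn:newton}, $Q\sigma/p_S$ is congruent modulo $1$ to a linear form in
the $v_i$, in which the coefficient of $v_j$ has absolute value between $c/p_1$
and $C/p_1$. So if $v_j$ runs through $p_1$ consecutive values with the other
$v_i$ fixed, the bound for $E_k$ has sum at most $C\log p_1$. Hence
$$
\sum_{v_j}\frac{\min(1,|v_j|/p_1)}{|v_j|}\,E_k
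=\sum_{v_j}\frac{E_k}{\max(p_1,|v_j|)}\le\frac{C(\log n)^2}{p_1}.
$$
A residue $\sigma_0$ modulo $\ell n$ is determined by the $v_i$ and by $\sigma_0$
modulo $\ell$, and $\sum_{v_i}1/|v_i|\le C\log n$. Combining
\eqref{eqn:discrete} for $\ell n$ with \eqref{eqn:majorant} and
Proposition~\ref{prop:damping}, one obtains
$$
A(\ell n)\le\frac{CM(n)(\log n)^{d+1}}{p_1}.
$$
On the other hand, $cp_1\le cM(n)\le A(n)\le M(n)\le p_1^C$ by
Proposition~\ref{prop:peak}, and $\log n\le C\log p_1$. Letting $p_1\to\infty$
proves the theorem. For the last assertion, note that $M(n)=p_1$ when $\ell=3$.
\end{proof}

\section{A Mellin transform inequality}
\label{sec:mellin}

The use of a Mellin transform of $\log|\Phi_n|$ goes back to Vaughan
\cite{Vaughan}, who applied it to specially chosen $n$. To treat every $n$, we
average over roots of unity in a way that lets us switch off any unfavorable
Euler factor. For a prime $p$ and complex $s$, put
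$$
F_p(s):=\max\left(|1-p^{-s}|,\ \ \Bigl(1-\frac1p\Bigr)|p^{-s}|,\ \
\frac{|1+(p-2)p^{-s}|}{p-1}\right).
$$

\begin{proposition}
\label{prop:mellin}
For $s=\sigma+i\tau$ with $0<\sigma\le1$, one has
$$
|\Gamma(s)\zeta(1+s)|\prod_{p|n}F_p(s)\le\frac{2\log A(n)}\sigma+\frac C{\sigma^2}.
$$
\end{proposition}
\begin{proof}
For each $p|n$ let $\omega_p$ be a random $p^{th}$ root of unity, independently,
with one of three laws: equal to $1$, uniform among all $p^{th}$ roots, or uniform
among the primitive ones. For $p\nmid m$, the mean $\lambda_p$ of $\omega_p^m$ is
respectively $1$, $0$ or $-1/(p-1)$. Put $\omega=\prod_p\omega_p$, and for $v>0$
let
$$
G(v):=\EE\log|\Phi_n(\omega e^{-v})|.
$$
Expanding the logarithm of \eqref{eqn:product} gives
$$
G(v)=-\sum_{m\ge1}\frac{\gamma(m)}me^{-mv},\qquad
\gamma(m)=\prod_{p|n,\ p|m}(p-1)\prod_{p|n,\ p\nmid m}(-\lambda_p).
$$
The function $\gamma$ is bounded, so one may integrate term by term:
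$$
\widehat G(s):=\int_0^\infty G(v)v^{s-1}dv
=-\Gamma(s)\zeta(1+s)\prod_{p|n}\left((p-1+\lambda_p)p^{-1-s}-\lambda_p\right).
$$
The three possible factors at $p$ have as absolute values the three entries of
$F_p(s)$. Choose the laws so that $|\widehat G(s)|$ is the left side of the
proposition.

At the real point $\sigma$ each factor has absolute value at most $1$, so
$|\widehat G(\sigma)|\le C/\sigma^2$. For $v\le1$ one has
$$G(v)\le\log\frac{A(n)}{1-e^{-v}}\le\log\frac{2A(n)}v,$$
and for $v\ge1$ one has $|G(v)|\le2e^{-v}$, because $|\gamma(m)|\le m$. Writing
$G^+=\max(G,0)$, it follows that
$$
|\widehat G(s)|\le\int_0^\infty|G|\,v^{\sigma-1}dv
=2\int_0^\infty G^+v^{\sigma-1}dv-\widehat G(\sigma)
\le\frac{2\log A(n)}\sigma+\frac C{\sigma^2}. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
Put $y=R\log P$ and $\sigma=1/(100y)$, so that $p^{-\sigma}>0.99$ whenever
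$\log p\le y$. Let $K(x)$ be the number of $p|n$ with $x\le\log p\le y$, and
choose $x\in[1,y]$ to maximize $x^2(4/3)^{K(x)}$. By maximality, for each $i\ge1$
at most $7i$ prime factors of $n$ satisfy $xe^{-i}\le\log p<x$. Hence
\begin{equation}
\label{eqn:few-small}
\sum_{p|n,\ \log p<x}\log p\le Cx.
\end{equation}

Let $\tau$ be random, with density proportional to $(\sin(x\tau/4)/\tau)^4$, and
put $s=\sigma+i\tau$. Then $\EE|s|\le C/x$. The characteristic function of $\tau$
vanishes outside $(-x,x)$, so $\tau\log p$ is exactly uniform modulo $2\pi$
whenever $\log p\ge x$. We now estimate $\EE\log F_p(s)$ in three ranges.

\vskip.05in\noindent
{\sf Primes with $\log p\ge x$.} Here
$\EE\log F_p(s)\ge\EE\log|1-p^{-s}|=0$.

\vskip.05in\noindent
{\sf Primes with $x\le\log p\le y$ and $p>100$.} Here one can do better, since
$F_p(s)\ge\max(0.98,|1-p^{-s}|)$ and
$|1-p^{-\sigma}e^{i\theta}|\le0.01+|\theta|$. Thus
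$$
\EE\log F_p(s)\ge\frac1\pi\int_0^{0.97}\log\frac{0.98}{0.01+\theta}\,d\theta
=\frac{0.97-0.01\log98}\pi>0.29>\log\frac43.
$$

\vskip.05in\noindent
{\sf Primes with $\log p<x$.} For $p\ge5$, the third entry of $F_p(s)$ is at least
$\max(0.49,\,1-|s|\log p)$, and so $\log F_p(s)\ge-C|s|\log p$. For $p=3$ the
second entry is at least $0.66$. By \eqref{eqn:few-small}, these primes together
contribute at least $-C$.

\vskip.05in
Stirling's formula and the classical bound
$|1/\zeta(1+s)|\le C\log^7(2+|\tau|)$ \cite[\S3.6]{Titchmarsh}, together with the
poles of $\Gamma(s)$ and $\zeta(1+s)$ at $s=0$, give
$$|\Gamma(s)\zeta(1+s)|\ge|s|^{-2}e^{-C(1+|\tau|)}.$$
By Jensen's inequality, $\EE\log|\Gamma(s)\zeta(1+s)|\ge2\log x-C$. Adding these
estimates shows that for some $\tau$ the left side in
Proposition~\ref{prop:mellin} is at least
$$
c\,x^2(4/3)^{K(x)}\ge c\,(\log P)^2(4/3)^K.
$$
The right side is at most $200\,y\log A(n)+Cy^2$, and the first assertion follows.

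For the second, take $P=p_i$ and $P^R=p_j$. If $A(n)\le p_1$, the first assertion
gives $(4/3)^{j-i}\le CR^2$.
\end{proof}

\section{Towers of congruences}
\label{sec:towers}

Write $p=p_1$ and $p_{j+1}=k_jm_j\pm1$, so that $m_j/p_{j+1}\le2/k_j$. Since
$A(n)\ge1$, we may assume that $p$ is large. First let $d=5$. Call a divisor $a$
of $n$ a {\it numerator} if $\mu(n/a)=1$, that is, if it has an odd number of
prime factors. The large coefficients come from the three relations
\begin{equation}
\label{eqn:triangles}
\pm1=p_5-k_4m_4,\qquad p_5p_2=k_1\,p_5m_1\pm p_5,\qquad
p_5p_4=k_3\,p_5m_3\pm p_5.
\end{equation}
They involve seven divisors of $n$, of which only $p_5$ is a numerator. Call a
real number $\theta$ {\it $\kappa$-good} if
$$
\|p_5\theta\|\le\frac\kappa p,\qquad\|m_4\theta\|\le\frac\kappa{pk_4},\qquad
\|p_5m_1\theta\|\le\frac\kappa{pk_1},\qquad\|p_5m_3\theta\|\le\frac\kappa{pk_3}.
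$$
By \eqref{eqn:triangles}, this forces $\|\theta\|$, $\|p_5p_2\theta\|$ and
$\|p_5p_4\theta\|$ to be at most $2\kappa/p$.

\begin{proposition}
\label{prop:good}
There is a $C$-good $t$ with $nt\notin\ZZ$, such that $\|p_5t\|\ge c/p$, and
$\|at\|\ge c$ for every numerator $a\ne p_5$.
\end{proposition}
\begin{proof}
For each numerator $a$ we first give a $2$-good number $\theta_a$, with
$\|a\theta_a\|=1/p$ if $a=p_5$, and with
$\frac1{200}\le\|a\theta_a\|\le\frac1{40}$ otherwise. For a proper divisor $a'$ of
$m_j$, put $b_j(a'):=\lfloor m_j/(50a')\rfloor$. As $m_j/a'\ge p$, one has
$\frac1{100}\le a'b_j(a')/m_j\le\frac1{50}$.
\begin{enumerate}
\item[$\bullet$] If $a=p_5$, take $\theta_a=1/(pp_5)$. Then $p_5m_1\theta_a$ and
$p_5m_3\theta_a$ are integers.
\item[$\bullet$] If $p_4p_5|a$, take $\theta_a=1/(50a)$. Then
$p_5\theta_a\le1/(pp_4)$.
\item[$\bullet$] If $a=p_5a'$ with $1<a'|m_3$, take $\theta_a=b_3(a')/(m_3p_5)$.
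Here $pp_2\le a'<m_3$, so $p_5\theta_a\le1/(pp_2)$, while $p_5m_3\theta_a$ is an
integer.
\item[$\bullet$] If $a|m_4$, take $\theta_a=b_4(a)k_4/p_5$. Here $p\le a<m_4$, the
number $p_5\theta_a$ is an integer, and
$\|m_4\theta_a\|\le b_4(a)/p_5\le m_4/(pp_5)$.
\end{enumerate}
In the first three cases $m_4\theta_a\le m_4/(pp_5)$ as well. So each $\theta_a$
is $2$-good, by the bound $m_j/p_{j+1}\le2/k_j$.

Now let $t=\sum_aj_a\theta_a$, summed over the $16$ numerators, with the $j_a$
independent and uniform in $\{0,\ldots,16\}$. Then $t$ is $C$-good. Fix all the
coefficients except $j_a$. The $17$ values of $at$ form a progression of step
$\|a\theta_a\|$ in an arc of length less than $\frac12$, so at most one of them
has $\|at\|<\frac12\|a\theta_a\|$. Hence with probability at least $\frac1{17}$
this inequality holds for no $a$. A small perturbation of such a $t$ ensures
$nt\notin\ZZ$.
\end{proof}

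\begin{proof}[Proof of Theorem~\ref{thm:tower}]
For $d=5$, apply Corollary~\ref{cor:test} to this $t$. Take $\delta_{p_5}=c/p$,
and $\delta_a=c$ for the other numerators. Take
$$
\delta_{m_4}=\frac C{pk_4},\qquad\delta_{p_5m_1}=\frac C{pk_1},\qquad
\delta_{p_5m_3}=\frac C{pk_3},\qquad
\delta_1=\delta_{p_5p_2}=\delta_{p_5p_4}=\frac{2C}p,
$$
and $\delta_a=\frac12$ for the remaining divisors. Then
$\prod_a\delta_a^{\mu(n/a)}\ge cp^5k_1k_3k_4$. By \eqref{eqn:triangles}, the
conditions at $1$, $p_5p_2$ and $p_5p_4$ in the Bohr set follow from the others.
Omit them, and apply Proposition~\ref{prop:doubling} with every
$\delta'_a=\frac12$. This gives $\beta(\delta)\ge c/(p^4k_1k_3k_4)$, and hence
$A(n)\ge cp$.

For larger $d$, use the inverse cyclotomic polynomial
$\Psi_m(x)=(x^m-1)/\Phi_m(x)$ of Moree \cite{Moree}, and denote its height by
$A^*(m)$. For a prime $q\nmid m$ one has
$$
\Psi_{mq}(x)=\Psi_m(x^q)\Phi_m(x),\qquad
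(x^m-1)\Phi_{mq}(x)=\Psi_m(x)\Phi_m(x^q).
$$
When $q>m$, no two terms combine in either product on the right, so both products
have height $A(m)A^*(m)$. In a tower $p_{j+1}>m_j$. Putting
$X_j:=\frac12A(m_j)A^*(m_j)$, one therefore has $A^*(m_{j+1})=2X_j$ and
$A(m_{j+1})\ge X_j$. Thus $X_{j+1}\ge X_j^2$, and
$A(n)\ge X_{d-1}\ge X_5^{2^{d-6}}\ge(cp)^{2^{d-6}}$.
\end{proof}

\section{Concordance with earlier results}
\label{sec:concordance}

\subsection{The maximum on the circle}
Since $B(t)$ always contains $0$, Proposition~\ref{prop:test} contains the lower
bound in \eqref{eqn:classical}, up to the factor $C^{2^d}$. It improves on that
bound when the Bohr set is large, as it is for the towers of
Section~\ref{sec:towers}. Theorem~\ref{thm:height} says that, up to logarithms,
this is the only improvement there is.

\subsection{Maier's theorems}
Maier proved that $A(n)>n^{\varepsilon(n)}$ for almost all $n$ whenever
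$\varepsilon(n)\to0$ \cite{Maier1}, and that for each fixed $B$ one has
$A(n)\ge n^B$ on a set of positive lower density \cite{Maier2}.
Theorem~\ref{thm:cluster} with $R=2$ reduces both statements to standard facts
about prime factors. For fixed $K$, almost all $n$ have $K$ prime factors in some
interval $[P,P^2]$ with $P\ge n^{\varepsilon(n)}$, and a positive proportion have
$K$ of them in $[n^{1/(4K)},n^{1/(2K)}]$. In the other direction, a product $n$ of
$K$ primes from $[P,P^2]$ has $A(n)\le P^{2^K}$ by \eqref{eqn:classical}. So the
doubly exponential dependence on $K$ in Theorem~\ref{thm:cluster} is of the right
shape.

\subsection{What remains open}
Theorem~\ref{thm:monotone} shows that the height is monotone up to a constant for
primes above $2^d$, and that this fails for the prime $d$ when $d$ is an odd
prime.

\begin{question}
Where between $d$ and $2^d$ does the transition occur?
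\end{question}

The constant $C^{2^d}$ in Proposition~\ref{prop:test} is too large for that result
to exclude flatness uniformly in the order. By Theorems~\ref{thm:cluster} and
\ref{thm:tower}, flat polynomials of large order must have doubly exponentially
growing prime factors and cannot be towers once $p_1$ is large, but the remaining
cases are untouched.

\begin{question}
Does $A(n)$ tend to infinity with the order of $\Phi_n(x)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bachman}
G.~Bachman,
On heights and diameters of ternary cyclotomic and inclusion-exclusion
polynomials. arXiv:2602.07727.

\bibitem{Barvinok}
A.I.~Barvinok,
A polynomial time algorithm for counting integral points in polyhedra when the
dimension is fixed.
{\it Math. Oper. Res.} {\bf 19} (1994), 769--779.

\bibitem{BPV}
P.T.~Bateman, C.~Pomerance and R.C.~Vaughan,
On the size of the coefficients of the cyclotomic polynomial.
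{\it Topics in classical number theory} (Budapest, 1981), 171--202.
North-Holland, Amsterdam, 1984.

\bibitem{Bzdega1}
B.~Bzd\c{e}ga,
On the height of cyclotomic polynomials.
{\it Acta Arith.} {\bf 152} (2012), 349--359.

\bibitem{Bzdega2}
B.~Bzd\c{e}ga,
On a generalization of Beiter conjecture. arXiv:1407.3359.

\bibitem{Bzdega3}
B.~Bzd\c{e}ga,
Products of cyclotomic polynomials on unit circle. arXiv:1606.07622.

\bibitem{Elder}
S.~Elder,
Flat cyclotomic polynomials: a new approach. arXiv:1207.5811.

\bibitem{Kaplan1}
N.~Kaplan,
Flat cyclotomic polynomials of order three.
{\it J. Number Theory} {\bf 127} (2007), 118--126.

\bibitem{Kaplan2}
N.~Kaplan,
Flat cyclotomic polynomials of order four and higher.
{\it Integers} {\bf 10} (2010), 357--363.

\bibitem{KMW}
S.~Konyagin, H.~Maier and E.~Wirsing,
Cyclotomic polynomials with many primes dividing their orders.
{\it Period. Math. Hungar.} {\bf 49} (2004), 99--106.

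\bibitem{Linnik}
Yu.V.~Linnik,
On the least prime in an arithmetic progression I, II.
{\it Mat. Sbornik} {\bf 15} (1944), 139--178, 347--368.

\bibitem{Maier1}
H.~Maier,
The coefficients of cyclotomic polynomials.
{\it Analytic number theory} (Allerton Park, 1989), 349--366.
Birkh\"auser, Boston, 1990.

\bibitem{Maier2}
H.~Maier,
Cyclotomic polynomials with large coefficients.
{\it Acta Arith.} {\bf 64} (1993), 227--235.

\bibitem{Moree}
P.~Moree,
Inverse cyclotomic polynomials.
{\it J. Number Theory} {\bf 129} (2009), 667--680.

\bibitem{MR}
G.~Musiker and V.~Reiner,
The cyclotomic polynomial topologically.
{\it J. Reine Angew. Math.} {\bf 687} (2014), 113--132.

\bibitem{Sanna}
C.~Sanna,
A survey on coefficients of cyclotomic polynomials.
{\it Expo. Math.} {\bf 40} (2022); arXiv:2111.04034.

\bibitem{Titchmarsh}
E.C.~Titchmarsh,
The theory of the Riemann zeta-function, second edition.
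Oxford University Press, 1986.

\bibitem{Vaughan}
R.C.~Vaughan,
Bounds for the coefficients of cyclotomic polynomials.
{\it Michigan Math. J.} {\bf 21} (1974), 289--295.

\end{thebibliography}
\end{document}
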